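\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}
\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\uOm}{\underline{\Omega}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

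\begin{document}

\title[Obstructions to deforming singular subvarieties]{Obstructions to deforming singular subvarieties:\\ the exact range of the Kodaira principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manetti proved that the obstructions to deforming a submanifold $Z$ of a compact K\"ahler manifold $X$ are annihilated by contraction with any closed $(p,q)$-form vanishing on $Z$. We remove the hypotheses on $X$ and allow $Z$ to be singular. For a compact reduced local complete intersection of Fujiki class, of dimension $n$ and singular in codimension $c$, the theorem holds when $p+q\le c$ or $p+q\ge 2n-c+2$, and it fails in every other bidegree. It also holds for $(p-1)$-Du Bois singularities, and fails for $(p-2)$-Du Bois ones.
\end{abstract}

\maketitle

\section*{Introduction}

The obstructions to deforming a subvariety $Z$ of a complex manifold $X$ often fill only a small part of the group in which they are defined. The idea that Hodge theory accounts for this is known as the Kodaira principle \cite{Cl}. For embedded deformations, Manetti \cite[Theorem 0.1]{Ma} gave it the following form. If $X$ is compact K\"ahler, $Z$ is smooth and $\omega$ is a closed $(p,q)$-form with $\omega_{|Z}=0$, then the contraction
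\begin{equation}\label{eq.contr}
\contr\omega\colon H^1(Z,N_{Z|X})\to H^{q+1}(Z,\Omega_Z^{p-1})
\end{equation}
annihilates every obstruction, curvilinear or not. With $n=\dim Z$, the statement has content for $1\le p\le n+1$ and $0\le q\le n-1$.

Taking $(p,q)=(n+1,n-1)$ and integrating over $Z$ gives Bloch's semiregularity map \cite{Bl}. That consequence has been developed for singular subvarieties and for sheaves in \cite{BF,IM,Pr,BLM}. The full contraction map was treated for maps between compact K\"ahler manifolds by Iacono \cite{Ia}, and its analogue for abstract deformations of non-K\"ahler manifolds by Wan and Xia \cite{WX}. For singular $Z$, the closest results known to us concern special geometries: Lagrangian subvarieties with normal crossings \cite{Le,HLL}, and Calabi--Yau varieties with $1$-Du Bois singularities \cite{FL}.

The first aim of this paper is to prove Manetti's theorem for singular subvarieties, with no assumption on $X$. We write lci for local complete intersection, and $F^p$ for the forms of holomorphic degree at least $p$. Vanishing on a singular $Z$ is understood in the sense of filtered de Rham cohomology (Definition \ref{def.vanish}); for smooth $Z$ it just means $\omega_{|Z}=0$.

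\begin{theorem}\label{thm.main}
Let $X$ be a complex manifold and $Z\subset X$ a compact reduced lci subspace of Fujiki class, of pure dimension $n$, whose singular locus has codimension $c$ in $Z$. Let $1\le p\le n+1$ and $q\ge0$, and assume one of the following:
\begin{enumerate}
\item $p+q\le c$;
\item $p+q\ge 2n-c+2$;
\item $Z$ has $(p-1)$-Du Bois singularities.
\end{enumerate}
Let $\omega\in F^p$ be a closed form of degree $p+q$, for instance a closed $(p,q)$-form, defined near $Z$ and vanishing on $Z$. Then the contraction \eqref{eq.contr} annihilates every obstruction to embedded deformations of $Z$.

Moreover, every closed form in $F^p$ whose class in $H^{p+q}(Z,\C)$ is zero is congruent modulo $dF^p$ to a form vanishing on $Z$.
\end{theorem}

The deformations are arbitrary flat ones, and so may smooth the singularities. When $Z$ is smooth we have $c=\infty$, and case (1) contains Manetti's theorem. The second aim is to show that the three bounds are optimal.

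\begin{theorem}\label{thm.sharp}
Let $1\le c\le n$.
\begin{enumerate}
\item For all $1\le p\le n+1$ and $0\le q\le n-1$ with $c<p+q<2n-c+2$, there are a quasi-projective manifold $X$, a projective reduced lci $Z\subset X$ with invariants $n,c$, and a closed $(p,q)$-form $\omega$ vanishing on $Z$, such that $\eta\contr\omega\neq0$ for some obstruction $\eta$.
\item For every $p\ge2$ there is such an example in which $Z$ is $(p-2)$-Du Bois, and its only singularity is one ordinary double point.
\item For every total degree $k$ with $c<k<2n-c+2$ there is an example with invariants $n,c$ in which $X$ is projective and $\omega\in F^p$ is a closed $k$-form on $X$, for a suitable $p\le n+1$.
\end{enumerate}
\end{theorem}

For isolated singularities only the degree $p+q=n+1$ is excluded, and there the failure disappears in homology. Let $\tZ\to Z$ be a K\"ahler resolution.

\begin{theorem}\label{thm.isolated}
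Let $Z\subset X$ be a compact reduced lci of Fujiki class and pure dimension $n\ge 2$, with isolated singularities. For every closed form $\omega\in F^p$ of degree $p+q$ vanishing on $Z$, the composition
\[ H^1(Z,N_{Z|X})\xrightarrow{\contr\omega}H^{q+1}(Z,\Omega_Z^{p-1})\to H^{p+q}(\tZ,\C)\to H_{2n-p-q}(Z,\C)\]
annihilates every obstruction.
\end{theorem}

If $Z$ is K\"ahler, case (2) of Theorem \ref{thm.main} and a weaker form of case (1) hold without the lci hypothesis (Theorem \ref{thm.arbitrary}).

Our method is to view a deformation of $Z$ as a deformation of a subcomplex of the fixed de Rham complex of $X$, in the spirit of the period maps of Fiorenza and Manetti \cite{FM}. What must be checked is that the cohomology of the quotient comes from $H^*(Z,\C)$ in a single degree. The use of such a surjectivity goes back to Du Bois and Jarraud \cite{DJ}. For higher Du Bois singularities it underlies the base change theorem of Friedman and Laza \cite{FL}, and case (3) rests on the same input.

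\subsection*{General notation}
Complex manifolds are not assumed compact. Throughout, $Z\subset X$ is a compact reduced analytic subspace of pure dimension $n$. It is of \emph{Fujiki class} if its components are bimeromorphic to compact K\"ahler manifolds; this is automatic if $X$ is K\"ahler or algebraic. We use the following symbols.
\begin{itemize}
\item $\sI$ is the ideal of $Z$, and $\Omega_Z^a$ is the sheaf of K\"ahler $a$-forms.
\item $\Sigma$ is the singular locus, $\Zo=Z\setminus\Sigma$ and $c=n-\dim\Sigma$.
\item $\sA=\oplus\sA^{a,b}$ is the sheaf of smooth forms on $X$, restricted topologically to $Z$. Its sections are germs of forms along $Z$, and it is a fine resolution of $\C_Z$. We put $F^p=\oplus_{a\ge p}\sA^{a,*}$.
\item $\sJ\subset\sA$ is the differential ideal generated by $\sI$ and $\overline{\sI}$. On $\Zo$, the quotient $\sA/\sJ$ is the de Rham complex $\sA_{\Zo}$.
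\end{itemize}
Contraction maps are only considered up to sign.

\section{Background}

Let $0\to\C\eps\to A'\to A\to0$ be a small extension of local Artinian $\C$-algebras, and let $Z_A$ be an embedded deformation of $Z$ over $A$. If $Z$ is lci, then $Z_A$ has liftings $Z'_i$ over $A'$ on the members $U_i$ of an open covering. Their ideals $\sI'_i$ determine a cocycle $(\eta_{ij})$ in $N_{Z|X}=\mathcal{H}om(\sI,\Oh_Z)$ by the rule
\begin{equation}\label{eq.eta}
f'\equiv\eps\,\eta_{ij}(f)\pmod{\sI'_j}\qquad\text{for every }f'\in\sI'_i\text{ lifting }f\in\sI.
\end{equation}
Its class $\eta\in H^1(Z,N_{Z|X})$ vanishes if and only if $Z_A$ lifts globally. By an \emph{obstruction} we mean any class obtained in this way. Small extensions with a larger kernel reduce to these by applying linear functionals to the kernel. The same definition applies to any open subset of $Z$ which is lci.

We shall use four classical facts.

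\smallskip
(B1) The sheaf $\sA^{0,0}$ is flat over $\Oh_X$ \cite{Mal}. Hence $\sM\otimes_{\Oh_X}\sA^{0,*}$ is a fine resolution of every coherent sheaf $\sM$; we call it the Dolbeault resolution.

\smallskip
(B2) If $Z$ is Cohen--Macaulay and $\sM$ is locally free on $Z$, then $H^i_\Sigma(Z,\sM)=0$ for $i<c$ \cite{Sc}.

\smallskip
(B3) For coherent $\sM$, the topological restriction $\sM_{|\Sigma}$ has no cohomology in degrees greater than $\dim\Sigma$. Indeed, $\Sigma$ has a fundamental system of $(\dim\Sigma+1)$-complete neighbourhoods \cite{De}, and the vanishing theorem of \cite{AG} applies to them. In particular, for $\sM$ coherent on $Z$,
\[ H^i_c(\Zo,\sM)=H^i(Z,\sM)\qquad\text{for } i\ge\dim\Sigma+2.\]

(B4) If $H^b_c(\Zo,\Omega^a)$ is finite dimensional, then it is Hausdorff, and each of its nonzero classes pairs nontrivially with some $\debar$-closed $(n-a,n-b)$-form on $\Zo$. This is Serre duality; see \cite{La}.

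\section{Deformations of subcomplexes}

Let $S\subset Z$ be open. In this section $\Gamma$ denotes either sections over $S$ or compactly supported sections over $S$.

A \emph{flat subcomplex} over $A$ is a subcomplex $G_A\subset\sA\otimes A$, whose terms are $\sA^{0,0}\otimes A$-submodules, with $A$-flat quotient. Its image over any quotient of $A$ is again a flat subcomplex. We write $G\subset\sA$ for its image over $\C$, and $Q=\sA/G$. Since $G$ is fine, $\Gamma\sA\to\Gamma Q$ is surjective. Therefore, if $H^h(\Gamma\sA)\to H^h(\Gamma Q)$ is surjective, every cocycle of degree $h$ in $\Gamma Q$ is the image of a closed form.

Suppose that on each member $U_i$ of a covering of $S$ we have a flat subcomplex $G'_i$ over $A'$ lifting $G_A$. By flatness, the sequence
\[ 0\to Q\xrightarrow{\ \eps\ }(\sA\otimes A')/G'_i\to(\sA\otimes A)/G_A\to0\]
is exact. So if $v'\in\sA\otimes A'$ reduces to a section of $G_A$, its class modulo $G'_i$ is $\eps[v']_i$ for a unique $[v']_i\in Q$. On $U_i\cap U_j$ define
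\[ D_{ij}\colon G\to Q,\qquad D_{ij}(v)=[\tilde v]_j,\]
where $\tilde v\in G'_i$ is a local lifting of $v$. This is well defined: by flatness two liftings differ by a section of $\mathfrak m_{A'}G'_i$, and $\mathfrak m_{A'}G'_i\subset\mathfrak m_{A'}(G'_j+\eps\sA)\subset G'_j$.

\begin{lemma}\label{lem.key}
Assume that $H^h(\Gamma\sA)\to H^h(\Gamma Q)$ is surjective. Let $v'\in\Gamma\sA\otimes A'$ have degree $h$. Suppose that its reduction $v\in\Gamma\sA$ lies in $G$, and that $dv'\in G'_i$ on every $U_i$. Then:
\begin{enumerate}
\item there is a closed $\kappa\in\Gamma\sA\otimes\mathfrak m_{A'}$ such that $v'+\kappa$ reduces to a section of $G_A$;
\item there are closed sections $\mu_i$ of $Q$ on $U_i$ with $\mu_j-\mu_i=D_{ij}(v)$. In the compactly supported case they all vanish outside one compact subset of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor $A\to\C$ into small extensions, and let $B'\to B$ be one of them, with kernel $\C\eps_1$. Suppose inductively that $v'+\kappa$ reduces to a section of $G_B$. Its class modulo $G_{B'}$ is then $\eps_1\mu$ with $\mu\in\Gamma Q$. Since $d(v'+\kappa)=dv'$ reduces to a section of $G_{B'}$, we have $d\mu=0$. Thus $\mu$ is the image of a closed form. Subtracting from $\kappa$ the product of this form and a lifting of $\eps_1$ completes the inductive step, and (1) follows.

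Put $\mu_i=[v'+\kappa]_i$. Then $d\mu_i=[dv']_i=0$. If $w$ is a local form representing $\mu_i$, then $v'+\kappa-\eps w\in G'_i$ is a lifting of $v$. Hence $D_{ij}(v)=\mu_j-\mu_i$.
\end{proof}

\section{Forms vanishing on a singular subvariety}

With the convention $\sI^m=\Oh_X$ for $m\le0$, set
\[ G_p=\bigoplus_{a,b}\sI^{p-a}\sA^{a,b},\qquad Q_p=\sA/G_p.\]
The $G_p$ are subcomplexes, with $F^p\subset G_p$ and $G_p\wedge G_r\subset G_{p+r}$. This is the infinitesimal Hodge filtration, which for an lci corresponds to the Hodge filtration of the derived de Rham complex \cite{Il}. By (B1), $G_i/G_{i+1}$ is the Dolbeault resolution of the $\Oh_Z$-linear complex
\[ K_i\colon\qquad \sI^i/\sI^{i+1}\to\sI^{i-1}/\sI^i\otimes\Omega^1_X\to\cdots\to\Oh_Z\otimes\Omega^i_X,\]
placed in degrees $0,\dots,i$. Its last cohomology sheaf is $\Omega_Z^i$. If $Z$ is lci, its terms are locally free on $Z$. On $\Zo$ it is a Koszul resolution of $\Omega^i_{\Zo}$, and so
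\begin{equation}\label{eq.poincare}
Q_p\to\sA_{\Zo}/F^p\quad\text{is a quasi-isomorphism on }\Zo.
\end{equation}

\begin{definition}\label{def.vanish}
A closed form $\omega\in\Gamma(Z,F^p)$ \emph{vanishes on $Z$} if $\omega=d\lambda$ for some $\lambda\in\Gamma(Z,G_p\cap\sJ)$.
\end{definition}

Taking the component of holomorphic degree $p-1$ gives a morphism from $G_p/F^p$ to the Dolbeault resolution of $\sI/\sI^2\otimes\Omega_Z^{p-1}$, shifted by $p-1$. It commutes with the differentials because $d(\sI^2)\subset\sI\,d\sI$. Hence every $\lambda\in\Gamma(Z,G_p)$ of degree $p+q-1$ with $d\lambda\in F^p$ has a class
\[ [\lambda]\in H^q(Z,\sI/\sI^2\otimes\Omega_Z^{p-1}).\]
For $\omega=d\lambda$ as in Definition \ref{def.vanish}, we define \eqref{eq.contr} by $\eta\contr\omega=\eta\cup[\lambda]$. The primitive $\lambda$ is regarded as part of the data, and our vanishing theorems hold for every choice of it. On the smooth locus these are the usual notions.

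\begin{lemma}\label{lem.smooth}
A closed section $\omega$ of $F^p$ over $\Zo$ has a primitive $\lambda\in\Gamma(\Zo,G_p\cap\sJ)$ if and only if its pull-back to $\Zo$ is zero. In that case $\eta\cup[\lambda]$ is the usual contraction of $\eta\in H^1(\Zo,N_{Z|X})$ with the component $\omega^{p,q}$.
\end{lemma}

\begin{proof}
By \eqref{eq.poincare}, the surjection $G_p\to F^p\sA_{\Zo}$ is a quasi-isomorphism. Its kernel $G_p\cap\sJ$ is therefore an acyclic complex of fine sheaves on $\Zo$, which proves the first claim. Next, $\omega^{p,q}=\de\lambda^{p-1,q}+\debar\lambda^{p,q-1}$. The contraction of the second term is $\debar$-exact, because $\lambda^{p,q-1}\in\sJ$. If locally $\lambda^{p-1,q}=\sum f_l\alpha_l$ with $f_l\in\sI$, then the contraction of the first term is $\sum\eta(f_l)\wedge\alpha_l$.
\end{proof}

\begin{lemma}\label{lem.move}
Let $\lambda\in\Gamma(Z,G_p)$ have degree $p+q-1$, with $d\lambda\in F^p$ and $q>\dim\Sigma$. Without changing these properties or the class $[\lambda]$, we can arrange that $\lambda$ is zero near $\Sigma$ and has only components of holomorphic degree less than $p$.
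\end{lemma}

\begin{proof}
The complex $G_p/F^p$ is the Dolbeault resolution of a complex of coherent sheaves in degrees $0,\dots,p-1$. By (B3), its restriction to $\Sigma$ has no hypercohomology in degree $p+q-1$. So $\lambda\equiv d\gamma$ modulo $F^p$ near $\Sigma$, with $\gamma\in G_p$. Subtract $d(\rho\gamma)$, where $\rho$ is a cut-off function equal to $1$ near $\Sigma$, and discard the components in $F^p$.
\end{proof}

The following criterion involves no K\"ahler hypothesis.

\begin{proposition}\label{prop.criterion}
Let $S\subset Z$ be an open subset which is lci, and let $\Gamma$ be as in Section 2. Assume that
\[ H^{p+q-1}(\Gamma\sA)\to H^{p+q-1}(\Gamma Q_a)\]
is surjective for $a=p-1$ and $a=p$. Let $\lambda\in\Gamma G_p$ have degree $p+q-1$, with $d\lambda\in F^p$. Then for every obstruction $\eta$ of $S$ the class $\eta\cup[\lambda]$ is zero in $H^{q+1}(S,\Omega_Z^{p-1})$, respectively in $H^{q+1}_c(S,\Omega_Z^{p-1})$.
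\end{proposition}

\begin{proof}
For a deformation $Z_A$ with ideal $\sI_A$, put
\[ G_p(Z_A)=\bigoplus_{a,b}\sI_A^{p-a}(\sA^{a,b}\otimes A).\]
Since $\sI_A$ is locally generated by a regular sequence, each $\sI_A^m/\sI_A^{m+1}$ is locally free on $Z_A$, hence flat over $A$. By (B1), $G_p(Z_A)$ is a flat subcomplex, and the $G_p(Z'_i)$ are flat liftings of it. For $f_1,\dots,f_m\in\sI$ and $\phi\in\sA^{p-m,b}$, formula \eqref{eq.eta} gives
\[ D_{ij}(f_1\cdots f_m\phi)=\sum_s f_1\cdots\eta_{ij}(f_s)\cdots f_m\phi,\]
while $D_{ij}(F^p)=0$. So $D_{ij}(\lambda)$ lies in $G_{p-1}/G_p$, and its image in $\Omega_Z^{p-1}\otimes\sA^{0,q}$ is $\eta_{ij}(\lambda^{p-1,q})$. This last \v{C}ech--Dolbeault cocycle represents $\eta\cup[\lambda]$.

We have $d\lambda\in F^p\subset G_p(Z'_i)$ for every $i$. Lemma \ref{lem.key}, with $v'=\lambda\otimes1$, gives closed sections $\mu_i$ of $Q_p$ with $\mu_j-\mu_i=D_{ij}(\lambda)$. Their images in $Q_{p-1}$ glue to a cocycle, which by assumption is the image of a closed form $\mu\in\Gamma\sA$. The $\mu_i-\mu$ are then closed sections of $G_{p-1}/G_p$. Their images in $\Omega_Z^{p-1}\otimes\sA^{0,q}$ are $\debar$-closed, and have coboundary $\eta_{ij}(\lambda^{p-1,q})$.
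\end{proof}

\section{Hodge theory in low and high degrees}

We recall the properties of the Du Bois complex $(\uOm^*_Z,F)$ that we need; see \cite{DB}, and \cite{Fu,GN} for analytic spaces. It is a filtered resolution of $\C_Z$, with graded pieces $\uOm_Z^i[-i]$. There is a filtered morphism $\Omega_Z^*\to\uOm_Z^*$, which is a filtered quasi-isomorphism on $\Zo$. The sheaves $\mathcal H^0(\uOm_Z^i)$ embed in the direct images of $\Omega^i_{\tZ}$, so they are torsion free. If $Z$ is of Fujiki class, then
\[ H^h(Z,\uOm^*_Z/F^a)=H^h(Z,\C)/F^aH^h(Z,\C).\]
One calls $Z$ \emph{$m$-Du Bois} if $\Omega_Z^i\to\uOm_Z^i$ is a quasi-isomorphism for all $i\le m$.

\begin{proposition}\label{prop.low}
Let $Z$ be lci and of Fujiki class. If $h<c$, or if $Z$ is $(a-1)$-Du Bois, then $H^h(Z,\C)\to H^h(Z,Q_a)$ is surjective, with kernel $F^aH^h(Z,\C)$.
\end{proposition}

\begin{proof}
The complex $Q_a$ is the Dolbeault resolution of
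\[ \Oh_X/\sI^a\to\Omega_X^1/\sI^{a-1}\Omega^1_X\to\cdots\to\Omega_X^{a-1}/\sI\Omega_X^{a-1},\]
which maps to $\Omega_Z^{<a}$. We obtain a factorization
\[ H^h(Z,\C)\to H^h(Z,Q_a)\xrightarrow{\ \tau\ }H^h(Z,\uOm_Z^*/F^a)\]
of the natural projection, and it suffices to show that $\tau$ is injective.

By (B2), $H^h_\Sigma(Z,K_i)=0$ for $h<c$ and all $i$. Therefore
\begin{equation}\label{eq.depth}
H^h_\Sigma(Z,Q_a)=0\qquad\text{for }h<c.
\end{equation}
For these $h$ the restriction $H^h(Z,Q_a)\to H^h(\Zo,Q_a)$ is injective. By \eqref{eq.poincare} it factors through $\tau$, which settles the first case.

Now let $Z$ be $(a-1)$-Du Bois. For $i\le c$, the acyclicity lemma shows that $K_i$ is a locally free resolution of $\Omega_Z^i$, since $Z$ is Cohen--Macaulay and this is true off $\Sigma$. We claim that $c\ge a$. At each singular point some minimal generator $f$ of $\sI$ has $df=0$. The first differential of $K_c$ sends $f^c$ to $cf^{c-1}df$, so it drops rank along $\Sigma$. Localize at a minimal prime of $\Sigma$ of height $c$. There $\Omega_Z^c$ has projective dimension $c$, hence depth $0$ by the Auslander--Buchsbaum formula. So $\Omega_Z^c$ has torsion, and the claim follows. Thus $K_i\simeq\Omega_Z^i[-i]\simeq\uOm_Z^i[-i]$ for all $i<a$, and $\tau$ is bijective.
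\end{proof}

\begin{proposition}\label{prop.high}
Let $Z$ be singular, and assume that it is either an lci of Fujiki class or a K\"ahler space. The following maps are surjective:
\begin{enumerate}
\item $H^h(\Zo,\C)\to H^h(\Zo,Q_a)$, for $h<c-1$;
\item $H^h_c(\Zo,\C)\to H^h_c(\Zo,Q_a)$, for $h>2n-c$;
\item $H^h(Z,\C)\to H^h(Z,Q_a)$, for $h>2n-c$ and $a\le n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $Z$ is lci, then $H^h(Z,Q_a)\to H^h(\Zo,Q_a)$ is surjective by \eqref{eq.depth}, and Proposition \ref{prop.low} applies. If $Z$ is a K\"ahler space, we use \eqref{eq.poincare} and Ohsawa's theorem \cite[Theorem 1]{Oh}: the Hodge spectral sequence of $\Zo$ satisfies $E_1=E_\infty$ in total degrees less than $c-1$.

(2) By \eqref{eq.poincare} we may work with forms on the manifold $\Zo$. Let $x$ be a compactly supported $h$-form with $dx\in F^a$. We must make it closed by adding a compactly supported form in $F^a$. For $a>n$ there is nothing to prove, so let $a\le n$. The component $y$ of $dx$ of type $(a,h+1-a)$ is $\debar$-closed. Since $h+1-a\ge\dim\Sigma+2$, the group $H_c^{h+1-a}(\Zo,\Omega^a)$ is finite dimensional by (B3).

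A $\debar$-closed form $\beta_0$ of the complementary type has degree $2n-h-1<c-1$. By (1), applied to $Q_{n-a+1}$, it is the component of holomorphic degree $n-a$ of a closed form $\beta\in F^{n-a}$. Then
\[ \int_{\Zo}y\wedge\beta_0=\int_{\Zo}dx\wedge\beta=0.\]
By (B4), $y=\debar x_1$ with $x_1$ compactly supported of type $(a,h-a)$. Now $d(x-x_1)\in F^{a+1}$, and we conclude by descending induction on $a$.

(3) We have $h-(a-1)>\dim\Sigma$, so $H^h(\Sigma,Q_{a|\Sigma})=0$ by (B3). Hence $H^h_c(\Zo,Q_a)\to H^h(Z,Q_a)$ is surjective, and (2) applies.
\end{proof}

\section{Annihilation of obstructions}

\begin{proof}[Proof of Theorem \ref{thm.main}]
In each of the three cases, the map $H^{p+q-1}(Z,\C)\to H^{p+q-1}(Z,Q_a)$ is surjective for $a\le p$. This is Proposition \ref{prop.low} in cases (1) and (3) and when $Z$ is smooth, and Proposition \ref{prop.high}(3) otherwise. Proposition \ref{prop.criterion}, with $S=Z$, gives the first assertion.

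Suppose that $\omega\in F^p$ has zero class on $Z$, so that $\omega=d\lambda$ near $Z$. Then $\lambda$ defines a cocycle of $Q_p$, and after subtracting a closed form we may assume that $\lambda\in G_p$. The sum $\lambda_1$ of its components of holomorphic degree less than $p$ lies in $G_p\cap\sJ$. So $d\lambda_1$ vanishes on $Z$, and $\omega-d\lambda_1\in dF^p$.
\end{proof}

If $Z$ is not lci, a deformation need not lift locally along $\Sigma$. Every lifting problem for $Z$ still has a well defined obstruction in $H^1(\Zo,N_{Z|X})$, and the next result applies to it.

\begin{theorem}\label{thm.arbitrary}
Let $Z\subset X$ be a compact reduced K\"ahler space of pure dimension $n$, with arbitrary singularities in codimension $c<\infty$. Let $\eta\in H^1(\Zo,N_{Z|X})$ be an obstruction, and let $\omega\in F^p$ be a closed form of degree $p+q$, with $1\le p\le n+1$.
\begin{enumerate}
\item If $p+q<c$ and the pull-back of $\omega$ to $\Zo$ is zero, then $\eta\contr\omega=0$ in $H^{q+1}(\Zo,\Omega^{p-1})$.
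\item If $p+q\ge2n-c+2$ and $\omega=d\lambda$ vanishes on $Z$, then $\lambda$ can be moved off $\Sigma$ as in Lemma \ref{lem.move}, and the resulting class $\eta\cup[\lambda]$ is zero in $H_c^{q+1}(\Zo,\Omega^{p-1})=H^{q+1}(Z,\Omega_Z^{p-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop.criterion} to $S=\Zo$. For (1), use Lemma \ref{lem.smooth} and Proposition \ref{prop.high}(1). For (2), note that $q>\dim\Sigma$, and use compact supports and Proposition \ref{prop.high}(2).
\end{proof}

We now go one degree beyond the range of Theorem \ref{thm.main}.

\begin{proposition}\label{prop.border}
Let $Z$ be lci and of Fujiki class, with $2\le c\le n$. Let $\omega\in F^p$, with $1\le p\le n+1$, be a closed form of degree $p+q=2n-c+1$ vanishing on $Z$. Put $r=n+1-p$. For every obstruction $\eta$ and every $\beta\in F^rH^{c-1}(Z,\C)$,
\[ \int_{\tZ}(\eta\contr\omega)\wedge\beta=0.\]
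\end{proposition}

\begin{proof}
By Proposition \ref{prop.low} we can represent $\beta$ by a closed section of $G_r$. Let $\lambda$ be the given primitive of $\omega$. If $p\le n$, then $q>\dim\Sigma$. If $p=n+1$, replace $(\lambda,\beta)$ by $(\lambda\wedge\beta,1)$. This does not change the integral, and the new value of $q$ is $n-1>\dim\Sigma$. In both cases Lemma \ref{lem.move} allows us to assume that $\lambda\in\sI\sA$ and that $\lambda$ is zero near $\Sigma$. In particular $d\lambda\in F^p\cap\sJ$.

By Proposition \ref{prop.low} and Lemma \ref{lem.key}(1), $\beta$ lifts to a closed form $\beta'$ with coefficients in $A'$ which reduces to a section of $G_r(Z_A)$. Thus $\beta'\in G_r(Z'_i)+\eps\sA$ on $U_i$.

On $\Zo$, let $\sJ(Z_A)$ be the differential ideal of $\sA\otimes A$ generated by $\sI_A$ and $\overline\sI$. Locally it is the image of $\sJ\otimes A$ under the exponential of the Lie derivative along a holomorphic vector field with coefficients in $\mathfrak m_A$. So it is a flat subcomplex, with flat liftings $\sJ(Z'_i)$. As $\dim Z=n$, we have
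\[ F^p\wedge G_r(Z'_i)\subset G_{n+1}(Z'_i)\subset\sJ(Z'_i).\]
Since also $\eps\sJ\subset\sJ(Z'_i)$, we get $d(\lambda\wedge\beta')=d\lambda\wedge\beta'\in\sJ(Z'_i)$.

The map $\sA\to\sA/\sJ=\sA_{\Zo}$ is a quasi-isomorphism, so Lemma \ref{lem.key} applies to $v'=\lambda\wedge\beta'$ with compact supports. It gives closed forms $\mu_i$ on $U_i\cap\Zo$, vanishing outside a compact subset of $\Zo$, with
\[ \mu_j-\mu_i=\eta_{ij}(\lambda^{p-1,q})\wedge\beta.\]
Let $(\rho_i)$ be a partition of unity. The class $\eta\contr\omega$ is represented by $\sum_{i,j}\rho_j\debar\rho_i\wedge\eta_{ij}(\lambda^{p-1,q})$. For reasons of type we can replace $\debar\rho_i$ by $d\rho_i$ in the integral, which becomes
\[ \int_{\Zo}\sum_{i,j}\rho_j\,d\rho_i\wedge(\mu_j-\mu_i)=-\int_{\Zo}d\Big(\sum_i\rho_i\mu_i\Big)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.isolated}]
We may assume $1\le p\le n+1$ and, by Theorem \ref{thm.main}, that $c=n$ and $p+q=n+1$. The image of $H^{n-1}(Z,\C)$ in $H^{n-1}(\tZ,\C)$ is a Hodge substructure. By strictness, its part of holomorphic degree $r=n+1-p$ comes from $F^rH^{n-1}(Z,\C)$. The pull-back of $\eta\contr\omega$ is orthogonal to this part by Proposition \ref{prop.border}, and to the other parts by type. Hence its image in $H_{n-1}(Z,\C)$ is zero.
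\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm.isolated} extends to non-isolated lci singularities. The degrees left open by the results above are $c<p+q\le2n-c$, together with $(p,q)=(n+1,n-1)$ when $c=1$.
\end{remark}

\section{Example: cones and jumping cohomology}

Hodge numbers can jump at a singular fibre; for reducible nodal curves this is pointed out in \cite[Section 2]{FL}. The next lemma converts such a jump into an obstruction which survives contraction.

\begin{lemma}\label{lem.jump}
Let $Z$ be a projective reduced lci in a quasi-projective manifold $Y$, and let $Z_1$ be an embedded deformation over $\C[t]/(t^2)$. Let
\[ \delta\colon H^q(Z,\Omega_Y^{p-1}\otimes\Oh_Z)\to H^{q+1}(Z,\Omega_Y^{p-1}\otimes\Oh_Z)\]
be the connecting map given by $0\to\Oh_Z\to\Oh_{Z_1}\to\Oh_Z\to0$. For every class $\sigma$ in its source there are a vector bundle $X\to Y$, a closed $(p,q)$-form $\omega$ on $X$ vanishing on $Z\subset Y\subset X$, and an obstruction $\eta$ of $Z$ in $X$, such that $\eta\contr\omega$ is the image of $\pm\delta\sigma$ in $H^{q+1}(Z,\Omega_Z^{p-1})$.
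\end{lemma}

\begin{proof}
Every algebraic vector bundle on $Y$ is a subbundle of a sum of copies of $\Oh_Y(m)$, for all large $m$. So there is an exact sequence of vector bundles
\[ 0\to\Omega_Y^{p-1}\to L_1\to\cdots\to L_q\to E\to0\]
in which the $L_i$ have no higher cohomology on $Z$; for $q=0$ take $E=\Omega_Y^{p-1}$. Let $\theta\in H^q(Y,E^\vee\otimes\Omega_Y^{p-1})$ be its class. By the choice of the $L_i$, we have $\sigma=\theta\cup e$ for some $e\in H^0(Z,E)$.

Let $X$ be the total space of $E$. Pairing a Dolbeault representative of $\theta$ with the tautological section gives a $\debar$-closed $(p-1,q)$-form $\lambda$ on $X$. Its coefficients are linear on the fibres, so $\lambda\in G_p\cap\sJ$. Hence $\omega=d\lambda=\de\lambda$ is a closed $(p,q)$-form vanishing on $Z$.

Take $A'=\C[t,u]/(t^2,u^2)$ and $\eps=tu$. Choose local extensions $e_i$ of $e$ to $Z_1$. The graphs of the sections $ue_i$ are local deformations of $Z$ in $X$ over $A'$, and they glue modulo $tu$. The resulting obstruction is
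\[ \eta=\pm\delta e\in H^1(Z,E)\subset H^1(Z,N_{Z|X}),\]
and $\eta\contr\omega$ is the image of $\pm\theta\cup\delta e=\pm\delta\sigma$.
\end{proof}

\begin{example}[$c=n$, $p\ge2$, $p+q=n+1$]\label{ex.cone}
Let $V=\{P(x_0,\dots,x_n)=0\}\subset\PP^n$ be a smooth hypersurface of degree $m\ge2$ with a nonzero primitive class $v\in H^q(V,\Omega_V^{p-2})$. Such a class exists for $m\ge n+1$; for $n=1$ it is a function on $V$ with sum zero. The variety
\[ Y=\{P(x)=tw^m\}\subset\PP^{n+1}\times\C\]
is smooth. Its fibre $Z=\{t=0\}$ is the cone over $V$, with vertex $o$, and we take $Z_1=\{t^2=0\}$. The divisor $W=\{w=0\}$ is $V\times\C$. Let $\gamma\in H^{q+1}(Y,\Omega_Y^{p-1})$ be the Gysin image of $v$, given by the connecting map of
\[ 0\to\Omega_Y^{p-1}\to\Omega_Y^{p-1}(\log W)\to\Omega_W^{p-2}\to0.\]

We claim that $t\gamma=0$. Since $v$ is primitive, it is the residue of a class $\psi\in H^q(\PP^n,\Omega^{p-1}(\log V))$. The projection $\pi\colon Y\setminus\{o\}\to\PP^n$ satisfies $\pi^*V=Z+mW$. Hence $t\,\pi^*\psi$ has logarithmic poles only along $W$, with residue $mtv$. So $t\gamma$ vanishes on $Y\setminus\{o\}$. As $q+1<\dim Y$, we have $H^{q+1}_{\{o\}}(Y,\Omega_Y^{p-1})=0$, and the claim follows.

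Thus $\gamma$ is the image of some $\sigma\in H^q(Z,\Omega_Y^{p-1}\otimes\Oh_Z)$ under the connecting map of multiplication by $t$, and $\delta\sigma=\gamma_{|Z}$. The blow-up $\tZ$ of the vertex is a $\PP^1$-bundle over $V$, on which $W$ cuts a section. The pull-back of $\gamma$ to $\tZ$ is the Gysin image of $v$ from this section. It is nonzero, because its push-forward to $V$ is $v$. Lemma \ref{lem.jump} now gives an obstruction with $\eta\contr\omega\ne0$.
\end{example}

\begin{example}[$n=c+1$, $p=1$, $q=c$]\label{ex.pone}
Let $Z_0=\{P(x_0,\dots,x_c)=0\}\subset\PP^{c+1}$ be the cone over a smooth hypersurface of degree $c+2$, and let $\C^*$ act by scaling the $x_i$. The only higher cohomology of $\Oh_{Z_0}$ is the line $H^c(Z_0,\Oh)$. It is dual to the line spanned by the residue of $dx_0\wedge\cdots\wedge dx_c/P$, and so it has weight $\pm1$.

Let $T$ be an elliptic curve and $\mathcal P$ the Poincar\'e bundle on $T\times\Pic^0(T)$. Let $\mathcal Z\subset Y$ be the bundles with fibres $Z_0\subset\PP^{c+1}$ associated with $\mathcal P$. The derived direct image of $\Oh_{\mathcal Z}$ on $T\times\Pic^0(T)$ is $\Oh\oplus\mathcal P^{\pm1}[-c]$, the splitting being given by the vertex section.

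The fibre of $\mathcal Z$ over the origin of $\Pic^0(T)$ is $Z=Z_0\times T$, and a nonzero tangent vector at the origin gives $Z_1$. The corresponding first order deformation of $\Oh_T$ is nontrivial. Hence $\delta$ maps the summand $H^c(Z_0,\Oh)\otimes H^0(T,\Oh)$ of $H^c(Z,\Oh_Z)$ isomorphically onto $H^c(Z_0,\Oh)\otimes H^1(T,\Oh)$. Again Lemma \ref{lem.jump} gives $\eta\contr\omega\ne0$.
\end{example}

\begin{remark}\label{rem.product}
Suppose that $\eta\contr\omega\ne0$. Let $T$ be an abelian variety of dimension $s$, and $\theta\ne0$ an invariant form on $T$ of type $(a,b)$. Then $\omega\wedge\theta$ vanishes on $Z\times T\subset X\times T$, with primitive $\lambda\wedge\theta$. The pull-back of $\eta$ is the obstruction to lifting $Z_A\times T$. Its contraction is $(\eta\contr\omega)\wedge\theta$, which is nonzero by the K\"unneth formula. This changes $(n,c,p,q)$ into $(n+s,c,p+a,q+b)$, for any $0\le a,b\le s$.
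\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.sharp}, parts (1) and (2)]
If $p=1$, then $c\le q\le n-1$. Apply Remark \ref{rem.product} to Example \ref{ex.pone}, with $s=n-c-1$ and $(a,b)=(0,q-c)$.

If $p\ge2$, put
\[ s=n-c,\qquad p_0=\max(2,\ p-s,\ c+1-q),\qquad q_0=c+1-p_0.\]
The assumed inequalities give $p_0\le\min(c+1,\ p,\ c+1-q+s)$. So $q_0\ge0$, and both $p-p_0$ and $q-q_0$ lie between $0$ and $s$. Apply Remark \ref{rem.product} to Example \ref{ex.cone}, taken in dimension $c$ and bidegree $(p_0,q_0)$. This proves (1).

For (2), take $m=2$, $n=2p-3$ and $q=p-2$ in Example \ref{ex.cone}. The quadric $V$ has a nonzero primitive class of type $(p-2,p-2)$. The vertex of $Z$ is an ordinary double point, with minimal exponent $(n+1)/2=p-1$. By \cite[Theorem 1.1]{MOPW}, a hypersurface with minimal exponent at least $p-1$ is $(p-2)$-Du Bois.
\end{proof}

\section{Example: projective ambient manifolds}

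The manifolds $X$ of the previous section are not compact. We now show that compactness of $X$ does not enlarge the range of total degrees.

\begin{example}[$n=c=1$]\label{ex.curve}
Let $C$ be a curve of genus $2$ and $X=\Sym^2C$. Choose a canonical divisor $a+a'$ with $a\ne a'$. The curves $C_a=a+C$ and $C_{a'}=a'+C$ meet transversally at the single point $a+a'$; let $Z$ be their union. A nonzero holomorphic $2$-form $\omega$ on $X$ comes from the Jacobian. So it is zero at every point of the contracted curve $|K_C|$, and in particular at the node.

We check that $\omega$ vanishes on $Z$. At the node $\sI=(xy)$ and $\omega=g\,dx\wedge dy$ with $g(0)=0$. Each monomial of $g$ is divisible by $x$ or $y$, and integrating in the other variable gives a primitive in $\sI\Omega_X^1$. Such local primitives $\lambda_i$ also exist at the smooth points. We may assume that the overlaps avoid the node. Then $\lambda_j-\lambda_i=d\phi_{ij}$ for a unique cocycle $\phi_{ij}\in\sI^2$. Write $\phi_{ij}=\phi_j-\phi_i$ with $\phi_i\in\sI^2\sA^{0,0}$. The forms $\lambda_i-d\phi_i$ glue to a primitive in $G_2\cap\sJ$.

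On each component, contraction with $\omega$ is a nonzero map from $N_{Z|X}$ to the canonical bundle. Both have degree $2$, so it is an isomorphism. Since $K_C$ has no base points, the normalization sequence shows that $h^0(N_{Z|X})=3$ and that
\[ H^1(Z,N_{Z|X})\xrightarrow{\contr\omega}H^1(Z,\Omega^1_Z)\to H^1(C_a,K_{C_a})\oplus H^1(C_{a'},K_{C_{a'}})\]
is an isomorphism.

The curves near $Z$ are divisors of the line bundles on $X$ obtained by symmetrizing $L\in\Pic^2(C)$. Their spaces of sections $\Sym^2H^0(C,L)$ have dimension $1$ for $L\ne K_C$, and $3$ for $L=K_C$. So the Hilbert scheme has dimension $2$ at $Z$, and is singular there. Hence there is a nonzero obstruction $\eta$, and $\eta\contr\omega\ne0$.
\end{example}

\begin{example}[$n=c\ge2$, $p=n$, $q=1$]\label{ex.projective}
Let $V=\{P(x,y_1,\dots,y_n)=0\}\subset\PP^n$ be smooth of degree $m=n+1$. Its Jacobian ring is nonzero in degree $m$. So we can choose the coordinate $x$ in such a way that $\{x=0\}$ is transversal to $V$ and $x^m$ is not in the Jacobian ideal. Extend a generator of $H^0(V,K_V)$ to a closed form $v\in G_{n-1}$ along $V\subset\PP^n$. Contracting the normal vector field $P\mapsto x^m$ with the component $v^{n-2,1}$ gives a class $v_1\in H^1(V,\Omega_V^{n-2})$. Up to sign, this is the derivative of the period map of the pencil $P+tx^m$, so $v_1\ne0$ by Griffiths' description of that derivative \cite{Gr}.

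\smallskip
{\sc The subvariety.} Let $C$ be a hyperelliptic curve of large genus $g$, and $a$ a Weierstrass point. Choose a function $\wp$ with polar divisor $2a$ and a $1$-form $\alpha$ with divisor $(2g-2)a$. Let $z$ be a coordinate centred at a point $z_0\ne a$ where $d\wp\ne0$. Choose an algebraic family $\mathcal C$ of pointed curves over a smooth curve with local parameter $u$, with fibre $(C,a)$ at $u=0$, whose Kodaira--Spencer class is the cocycle $z^{-1}\de/\de z$ on a punctured disc at $z_0$. Let $\Delta\subset\mathcal C$ be the marked section and $\ell\in H^0(\Oh(\Delta))$ its equation.

Consider the $\PP^n$-bundle over $\mathcal C$ with coordinates $[\xi:y_1:\dots:y_n]$, where the $y_i$ take values in $\Oh(\Delta)$. Let $X$ be a smooth projective compactification of it, and put
\[ Z=\{u=0,\ P(\ell\xi,y)=0\}.\]
The only singular point $o$ of $Z$ is given by $\ell=y=0$, and near it $Z$ is the affine cone over $V$. The map $\varphi=[\ell\xi:y]$ to $\PP^n$ is defined near $Z\setminus\{o\}$. Together with the projection to $C$, it induces a birational morphism $\tZ\to C\times V$ from the blow-up of $Z$ at $o$.

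\smallskip
{\sc The form.} Choose a local equation $x$ of $\Delta$ with $\alpha=d(x^{2g-1})$ on $C$ near $a$, and trivialize $\Oh(\Delta)$ so that $\ell=x$. The complex $G_1\cap\sJ$ of $C\subset\mathcal C$ is acyclic, as in Lemma \ref{lem.smooth}. So $\alpha$ extends to a closed section $\tilde\alpha$ of $G_1$, equal to $d(x^{2g-1})$ near $a$. Then $\beta_0=\tilde\alpha\wedge\varphi^*v$ is a closed section of $G_n$ on $Z\setminus\{o\}$, equal to $d(x^{2g-1}\varphi^*v)$ near $o$.

The cone is normal, and the cokernel of the map from $\Omega_Z^{n-1}$ to its reflexive hull has finite length. So for $g$ large, depending only on $P$, the holomorphic form $x^{2g-1}\varphi^*v$ on the punctured cone extends to a section of $\Omega_Z^{n-1}$. Since $K_{n-1}$ resolves this sheaf, on a punctured neighbourhood of $o$ we can write
\[ x^{2g-1}\varphi^*v=\psi+d\chi+\kappa,\]
where $\kappa\in G_n$, and where $\psi$ is defined at $o$ and satisfies $d\psi\in G_n$. If $\rho$ is a cut-off function equal to $1$ near $o$, then $\beta=\beta_0-d(\rho\kappa)$ extends to a closed section of $G_n$ on $Z$.

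Let $\lambda$ be the sum of the components of $\beta$ of holomorphic degree less than $n$. Cut off $\lambda-\beta\in F^n$ outside a neighbourhood of $Z$, and let $\omega$ be the differential of the resulting form. Then $\omega\in F^n$ is a closed $(n+1)$-form on $X$. It equals $d\lambda$ near $Z$, and so vanishes on $Z$.

\smallskip
{\sc The obstruction.} Take $A'=\C[s,t]/(s^2,t^2)$ and $\eps=st$. To first order in $u$, the pointed family $\mathcal C$ is trivial over $C\setminus\{z_0\}$ and over a disc at $z_0$. The two trivializations give extensions $\wp_0,\wp_1$ of $\wp$ with $\wp_1-\wp_0=\pm u\wp'(z)/z$. The equations
\[ u=s,\qquad P(\ell\xi,y)+t\wp_i\,(\ell\xi)^m=0\qquad(i=0,1)\]
define deformations over $A'$ of two open subsets covering $Z$, and these glue modulo $st$. On the overlap, which is the product of a punctured disc and $V$, the obstruction cocycle is
\[ u\mapsto0,\qquad P\mapsto\pm\frac{\wp'(z)}{z}\,(\ell\xi)^m.\]
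There $\lambda^{n-1,1}=\tilde\alpha^{1,0}\wedge\varphi^*v^{n-2,1}+\tilde\alpha^{0,1}\wedge\varphi^*v^{n-1,0}$, and the second term lies in $u\sA$. Hence the image of $\eta\contr\omega$ on $\tZ$ is the pull-back of
\[ \pm[\wp'\alpha/z]\otimes v_1\in H^1(C,K_C)\otimes H^1(V,\Omega_V^{n-2}).\]
The form $\wp'\alpha/z$ has nonzero residue at $z_0$, and pull-back along $\tZ\to C\times V$ is injective. So $\eta\contr\omega\ne0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm.sharp}, part (3)]
Examples \ref{ex.curve} and \ref{ex.projective} settle the case $n=c$, $k=c+1$. Remark \ref{rem.product}, with $s=n-c$, raises the degree by any amount between $0$ and $2(n-c)$.
\end{proof}

\begin{remark}
For $c=1$ these projective examples have pure type. For $c\ge2$ we have only shown that $\omega$ lies in $F^p$, and we have not determined which pure types occur when $X$ is required to be compact K\"ahler.
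\end{remark}

\end{document}
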